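# The Exact Sum Capacity of Gaussian Multiple-Access-Z-Interference Channels Beyond Joint Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-user multiple access channel that interferes with a single-user link. For the Gaussian channel, a lattice scheme is shown to meet a genie-aided upper bound with no gap. This gives the sum capacity, and a two-dimensional piece of the boundary of the capacity region, on an explicit open set of parameters that meets the strong, mixed and weak regimes. Under strong interference the sum capacity can exceed the joint-decoding rate by an arbitrarily large amount. We also decide, for every Gaussian channel with strong interference, whether joint decoding achieves the capacity region. For the discrete channel, the strong-interference capacity formula of Zhu, Shang, Chen and Poor is shown to hold only up to a factor 3/2, which is best possible.

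## I. Introduction

When two cells share a band, the uplink of one disturbs the base station of the other. A basic model for this is the multiple-access-Z-interference channel (MAZIC) of Zhu, Shang, Chen and Poor [1]. Its Gaussian form is

$$Y_1=X_1+X_2+Z_1,\qquad Y_2=\sqrt a\,X_1+\sqrt b\,X_2+X_3+Z_2,$$

with $a,b>0$, unit-variance Gaussian noises and power constraints $P_1,P_2,P_3>0$. Receiver 1 wants messages 1 and 2, and receiver 2 wants message 3. Put $N=1+aP_1+bP_2+P_3$.

Interference is *strong* when $a,b\ge1$. For this case, [1] gives an outer bound and an inner bound in which receiver 2 decodes all three messages. The two differ in one constraint,

$$R_1+R_2+R_3\le\tfrac12\log N. \tag{1}$$

Theorem 3 of [1] finds a line segment on the boundary of the capacity region. Corollaries 3 and 5 of [1] find the whole region in cases where (1) is redundant. For discrete channels, [1, Theorem 2] asserts that the analogue of (1) is always valid under strong interference.

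Chaaban and Sezgin [2] studied the model with two-sided interference and gave a genie-aided sum-rate bound. Farsani [3] proved joint decoding optimal under conditions imposed on dependent inputs. His explicit Gaussian criterion requires $a=b$ here. Later work [4]–[7] treats deterministic models or approximates capacity to within a gap, and [4]–[6] show that interference alignment can help. To our knowledge, the exact sum capacity was not known for any Gaussian MAZIC on which it exceeds the rate of Gaussian superposition coding.

This paper proves three results.

- **Exact sum capacity (Theorem 3).** On an explicit open set of parameters, the sum capacity is $\frac12\log(\lambda N)$, where $\lambda>1$ is the larger root of the quadratic (2) below. For fixed $a>1$, $b\to a$ and $P_1=P_2=P$, this covers $P$ from about $3/2$ up to order $|a-b|^{-4}$, for $P_3$ above an explicit threshold. That order is best possible.
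- **Optimality of joint decoding (Theorem 4).** For all $a,b\ge1$ and all powers, joint decoding achieves the capacity region if and only if $a=b$ or (1) is redundant.
- **The discrete case (Theorem 2).** The formula of [1, Theorem 2] is false as stated. It is correct up to the sharp factor $3/2$.

Section II fixes notation, and Section III gives the achievable region. Section IV treats strong interference, and Section V treats mixed and weak interference. Section VI lists what remains open. The two longer proofs are in the Appendix.

## II. Preliminaries

Codes and achievable rates are defined as in [1]. We write $\mathcal C$ for the capacity region and $C_\Sigma$ for the sum capacity. Logarithms are natural unless bits are specified, $C(x)=\frac12\log(1+x)$, and $\log^+x=\max\{\log x,0\}$.

Let

$$\mathbf f=(\sqrt{P_1},\sqrt{P_2}),\qquad \mathbf g=(\sqrt{aP_1},\sqrt{bP_2}).$$

For a unit vector $\mathbf v=(v_1,v_2)$, put

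$$\xi=(\mathbf f\cdot\mathbf v)^2,\qquad \eta=(\mathbf g\cdot\mathbf v)^2 .$$

Define $\lambda=\max_{\mathbf v}(1+\xi)/(1+\eta)$. This is the larger generalized eigenvalue of the pair $(I+\mathbf f\mathbf f^T,\ I+\mathbf g\mathbf g^T)$. Expanding the determinant shows that it is the larger root of

$$(\lambda-1)\big[\lambda(1+aP_1+bP_2)-(1+P_1+P_2)\big]=\lambda(\sqrt a-\sqrt b)^2P_1P_2 . \tag{2}$$

If $a\ne b$, the two roots lie on opposite sides of 1. Hence $\lambda>1$, the bracket in (2) is positive, and the maximizer $\mathbf v^*$ is unique up to sign. We write $\mathbf v^\circ$ for a unit vector orthogonal to $\mathbf g$.

The following lemma is the multiple access coding theorem with coded time sharing [8, Ch. 4], applied to blocks of $n$ channel uses. Receiver 2 treats interference as noise.

**Lemma 1.** Let $X_1,X_2,X_3\in\mathbb R^n$ be conditionally independent given $Q$, with $E\|X_i\|^2\le nP_i$. Then $\mathcal C$ contains every nonnegative triple with

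$$nR_1\le I(X_1;Y_1|X_2Q),\qquad nR_2\le I(X_2;Y_1|X_1Q),$$

$$n(R_1+R_2)\le I(X_1X_2;Y_1|Q),\qquad nR_3\le I(X_3;Y_2|Q).$$

## III. An Achievable Region for the General Gaussian MAZIC

In superposition coding, each interferer splits its own signal into a common part and a private part. We instead split the *pair* of normalized inputs, along an arbitrary direction $\mathbf v$. The component along $\mathbf v$ is private. The orthogonal component is common, and it is made discrete by placing suitably scaled inputs on cosets of one lattice.

**Theorem 1.** Let $\mathbf v$ be a unit vector with $v_1v_2\ne0$ and $\eta\le\xi$. Every nonnegative triple satisfying

$$R_i\ge\tfrac12\log\frac{1+\xi}{v_i^2},\qquad i=1,2, \tag{3}$$

$$R_1+R_2\le C(P_1+P_2), \tag{4}$$

$$R_3\le C\Big(\frac{P_3}{1+\eta}\Big), \tag{5}$$

$$R_1+R_2+R_3\le\tfrac12\log\frac{N(1+\xi)}{1+\eta} \tag{6}$$

belongs to $\mathcal C$.

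The proof is in Appendix A. Smaller triples are of course achievable as well.

Constraints (3) and (4) are compatible exactly when

$$(1+\xi)^2\le v_1^2v_2^2\,(1+P_1+P_2). \tag{7}$$

We call $\mathbf v$ *admissible* if (7) holds. In that case $v_1v_2\neq0$ and $\xi<P_1+P_2$, and we put

$$\Pi(\mathbf v)=\frac{(1+\xi)(1+aP_1+bP_2)-(1+\eta)(1+P_1+P_2)}{P_1+P_2-\xi}.$$

When (4) holds with equality, (6) implies (5) if $P_3\ge\Pi(\mathbf v)$, and (5) implies (6) if $P_3\le\Pi(\mathbf v)$.

*Remark.* The scheme builds on lattice alignment [9] and compute-and-forward [10], [11]. Condition (7) is the condition under which Zhu and Gastpar [12] reach the sum capacity of an isolated multiple access channel with scaled lattices. The new point is that the scaling can be chosen so that the scheme meets a converse for the whole network.

## IV. MAZICs with Strong Interference

### A. Discrete Case

In [1], a discrete memoryless MAZIC has strong interference if, for all product input distributions,

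$$\begin{gathered}
I(X_1;Y_1|X_2)\le I(X_1;Y_2|X_2X_3),\qquad I(X_2;Y_1|X_1)\le I(X_2;Y_2|X_1X_3),\\
I(X_1X_2;Y_1)\le I(X_1X_2;Y_2|X_3).
\end{gathered} \tag{8}$$

The joint-decoding region $\mathcal R_{\rm JD}$ is the union, over $p(q)\prod_ip(x_i|q)$, of the nonnegative triples satisfying

$$\begin{aligned}
R_1&\le I(X_1;Y_1|X_2Q),& R_1+R_2&\le I(X_1X_2;Y_1|Q),\\
R_2&\le I(X_2;Y_1|X_1Q),& R_1+R_3&\le I(X_1X_3;Y_2|X_2Q),\\
R_3&\le I(X_3;Y_2|X_1X_2Q),& R_2+R_3&\le I(X_2X_3;Y_2|X_1Q)
\end{aligned} \tag{9}$$

and $R_1+R_2+R_3\le I(X_1X_2X_3;Y_2|Q)$. Theorem 2 of [1] states that (8) implies $\mathcal C=\mathcal R_{\rm JD}$.

**Theorem 2.** Under (8), $\mathcal R_{\rm JD}\subseteq\mathcal C\subseteq\frac32\mathcal R_{\rm JD}$. The constant $\frac32$ cannot be reduced.

*Proof.* The first inclusion follows by decoding all three messages at receiver 2. The additional constraints on $R_1$, $R_2$ and $R_1+R_2$ at that receiver are implied by (8).

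Each of the first two conditions in (8) involves a single varying input, so it extends to blocks [3, Lemma 3]. With Fano's inequality this gives

$$n(R_1+R_3-\epsilon_n)\le I(X_1^n;Y_1^n|X_2^n)+I(X_3^n;Y_2^n|X_2^n)\le I(X_1^nX_3^n;Y_2^n|X_2^n),$$

and likewise for $R_2+R_3$. The usual single-letterization then yields all six bounds in (9) for one distribution. Each of the three pair bounds is at most $I(X_1X_2X_3;Y_2|Q)$, where the bound on $R_1+R_2$ uses the third condition in (8). Adding them shows that $\frac23(R_1,R_2,R_3)\in\mathcal R_{\rm JD}$.

For sharpness, take binary inputs and $Y_2=X_1\oplus X_2\oplus X_3$. Let $Y_1$ equal $(X_1,X_2)$ with probability $\frac12$ and be erased otherwise. The first two conditions in (8) read $\frac12H(X_i)\le H(X_i)$. The third reads $\frac12[H(X_1)+H(X_2)]\le H(X_1\oplus X_2)$, which holds for independent inputs. Every triple in $\mathcal R_{\rm JD}$ has sum at most 1 bit.

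Now let users 1 and 2 use the same linear code, of rate $R<\frac12$ bit and reliable on the erasure channel. Let user 3 send a representative of one of its cosets. Receiver 1 decodes both codewords, and receiver 2 reads off the coset of $Y_2^n$. The sum rate is $2R+(1-R)$, which approaches $\frac32$ bits. ∎

The example is of the coset-alignment type studied in [9], [13]. It shows that the third condition in (8) does not extend to blocks, contrary to [1, Lemma 1]. It does extend if it is required for dependent $(X_1,X_2)$, as in [3].

### B. Gaussian Case

The following bound is the genie bound of [2], specialized to one-sided interference. The choice of noise correlation and the eigenvalue form follow Khisti and Wornell's analysis of the multiple-antenna wiretap channel [14].

**Lemma 2.** If $a\ne b$, then $C_\Sigma\le\frac12\log(\lambda N)$.

*Proof.* Take $\mathbf v=\mathbf v^*$. Since $\xi\ge\lambda-1>0$, we may put $\rho=(\mathbf g\cdot\mathbf v)/(\mathbf f\cdot\mathbf v)$. The eigenvector equation becomes

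$$\mathbf f-\lambda\rho\,\mathbf g=\frac{\lambda-1}{\mathbf f\cdot\mathbf v}\,\mathbf v. \tag{10}$$

Taking inner products with $\mathbf v$ and with $\mathbf g$ gives

$$\xi(1-\lambda\rho^2)=\lambda-1,\qquad \rho=\frac{\mathbf f\cdot\mathbf g}{\lambda\|\mathbf g\|^2+\lambda-1}. \tag{11}$$

In particular, $|\rho|<1$ and $\|\mathbf f-\lambda\rho\mathbf g\|^2=(\lambda-1)(1-\lambda\rho^2)$.

For a code of length $n$, let $S=\sqrt aX_1+\sqrt bX_2+Z_2$. Fano's inequality and the maximum-entropy bound on $h(Y_2)$ give

$$n(R_1+R_2+R_3-\epsilon_n)\le h(Y_1)-h(Z_1)+h(Y_2)-h(S)\le\tfrac n2\log N+h(Y_1)-h(S).$$

The right side depends only on the marginal laws of the noises, so we may give them correlation $\rho$. Then

$$h(Y_1)-h(S)=h(Y_1|S)-h(S|Y_1)\le h(Y_1-\lambda\rho S)-h(Z_2|Z_1).$$

The inputs are independent, so the average variance per coordinate of $Y_1-\lambda\rho S$ is at most

$$\|\mathbf f-\lambda\rho\mathbf g\|^2+1-2\lambda\rho^2+\lambda^2\rho^2=\lambda(1-\rho^2).$$

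Also $h(Z_2|Z_1)=\frac n2\log 2\pi e(1-\rho^2)$. Hence $h(Y_1)-h(S)\le\frac n2\log\lambda$. ∎

We now state the main result. It does not require $a,b\ge1$.

**Theorem 3.** Let $a\ne b$.

(a) If $\mathbf v^*$ is admissible and $P_3\ge\Pi(\mathbf v^*)$, then

$$C_\Sigma=\tfrac12\log\big(\lambda\,(1+aP_1+bP_2+P_3)\big). \tag{12}$$

Every nonnegative triple with this sum that satisfies (3)–(5) for $\mathbf v^*$ lies on the boundary of $\mathcal C$. If both hypotheses hold with strict inequality, these triples form a two-dimensional polygon.

(b) If $\mathbf v^\circ$ is admissible and $P_3\le\Pi(\mathbf v^\circ)$, then $C_\Sigma=C(P_1+P_2)+C(P_3)$.

(c) If $\mathbf v^*$ is admissible and $P_3<\Pi(\mathbf v^*)$, then

$$0\le C(P_1+P_2)+C(P_3)-C_\Sigma\le C(\eta),$$

where $\eta$ is evaluated at $\mathbf v^*$. For $a,b\ge1$ we have $\eta\le1/(\lambda\min\{a,b\})$.

*Proof.* Both $\mathbf v^*$ and $\mathbf v^\circ$ satisfy $\eta\le\xi$, so Theorem 1 applies. Admissibility lets us choose $R_1,R_2$ satisfying (3) with $R_1+R_2=C(P_1+P_2)$.

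(a) Put $R_3=\frac12\log(\lambda N)-C(P_1+P_2)$. This is positive because the bracket in (2) is positive. Then (6) holds with equality, and (5) follows from $P_3\ge\Pi(\mathbf v^*)$. Lemma 2 gives the converse. It also places every triple of Theorem 1 with this sum on the boundary. If the hypotheses are strict, $R_1+R_2$ may vary in an interval, and for each interior value of this sum so may $R_1$.

(b), (c) Put $R_3=C(P_3/(1+\eta))$. Then (6) holds because $P_3\le\Pi(\mathbf v)$. The interference-free sum rate is an upper bound, and $C(P_3)-R_3\le C(\eta)$. At $\mathbf v^\circ$ we have $\eta=0$.

Finally, let $m=\min\{a,b\}\ge1$. By (11), $0<\rho\le\|\mathbf f\|/(\lambda\|\mathbf g\|)\le1/(\lambda\sqrt m)$. Therefore

$$\eta=\frac{\rho^2(\lambda-1)}{1-\lambda\rho^2}\le\frac{\lambda-1}{\lambda(\lambda m-1)}\le\frac1{\lambda m}.\qquad∎$$

The strict hypotheses of (a) define an open set, since $\lambda$ is a simple eigenvalue. Part (b) is in the spirit of the lattice result for very strong interference in [15].

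**Example 1.** Let $a=4$, $b=9$ and $P_1=P_2=10$. Then

$$\lambda=\frac{126+25\sqrt{21}}{131}\approx1.836,$$

and both $\mathbf v^*$ and $\mathbf v^\circ$ are admissible. The thresholds are $\Pi(\mathbf v^\circ)=10.96$ and $\Pi(\mathbf v^*)\approx11.96$. Thus $C_\Sigma$ is known exactly for every $P_3$ outside the interval between them, and to within $0.03$ bit inside it. At $P_3=20$ we get $C_\Sigma\approx4.058$ bits. The inner and outer bounds of [1] give $3.619$ and $4.279$ bits.

We next describe the size of the admissible set. For $a,b\ge1$, [1, Corollary 2] shows that $\mathcal C$ is contained in the set $\mathcal R_{\rm o}$ of nonnegative triples with

$$\begin{gathered}
R_i\le C(P_i)\quad(i=1,2,3),\qquad R_1+R_2\le C(P_1+P_2),\\
R_1+R_3\le C(aP_1+P_3),\qquad R_2+R_3\le C(bP_2+P_3).
\end{gathered} \tag{13}$$

**Corollary 1.** Fix $a>1$ and $\epsilon>0$. Let $P_1=P_2=P$ and $d=\sqrt b-\sqrt a\ne0$. There is a constant $c=c(a,\epsilon)>0$ such that (12) holds whenever

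$$\tfrac32+\epsilon\le P\le c\,d^{-4}\quad\text{and}\quad P_3\ge\Pi(\mathbf v^*).$$

If $b\ge1$ and $P\ge2(a+b)^2d^{-4}$, then (12) fails for every $P_3$.

*Proof.* The range of $P$ forces $|d|\le c^{1/4}$, so we may assume $b>1$. Put $\delta=(\lambda-1)/(\lambda P)$. The bracket in (2) is at least $(a+b-2)P$, so $0\le\delta\le d^2/(a+b-2)$. By (10) and (11), $\mathbf v^*$ is parallel to

$$(\sqrt b+\delta/d,\ -\sqrt a+\delta/d).$$

Hence, uniformly in $P$, we have $|v_1v_2|=\frac12-O(|d|)$ and $\xi=O(d^2P)=O(\sqrt{cP})$. For $P\ge\frac32+\epsilon$, the quantity $\frac12\sqrt{1+2P}-1$ is at least a positive multiple of $\sqrt P$. So (7) holds if $c$ is small.

For the second claim, adding the three pair bounds in (13) gives

$$C_\Sigma\le\tfrac12\log N+\tfrac14\log(1+2P).$$

Evaluating at $\mathbf v^\circ$ gives $\lambda\ge1+d^2P/(a+b)$. In the stated range this implies $\lambda^2>1+2P$. ∎

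At $P=cd^{-4}$, the gain $\frac12\log\lambda$ over (1) tends to infinity as $d\to0$.

Outside the admissible set we do not determine $C_\Sigma$, but we can always decide whether (1) is a valid bound. For $a,b\ge1$, the Gaussian joint-decoding region $\mathcal R_{\rm JD}$ is $\mathcal R_{\rm o}$ intersected with (1), and it is achievable [1]. By linear programming duality, $\mathcal R_{\rm JD}=\mathcal R_{\rm o}$ exactly when

$$\begin{aligned}
N\ge\min\Big\{&(1+P_1+P_2)(1+P_3),\ \ (1+P_2)(1+aP_1+P_3),\ \ (1+P_1)(1+bP_2+P_3),\\
&\sqrt{(1+P_1+P_2)(1+aP_1+P_3)(1+bP_2+P_3)}\Big\}.
\end{aligned} \tag{14}$$

**Theorem 4.** Let $a,b\ge1$. Then $\mathcal C=\mathcal R_{\rm JD}$ if and only if $a=b$ or (14) holds. In every other case, $C_\Sigma>\frac12\log N$.

Sufficiency follows from the known bounds. Necessity is proved in Appendix B, and it holds at arbitrarily low power.

## V. MAZICs with Mixed and Weak Interference

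Theorem 3 also applies when one or both cross gains are below 1. To compare it with Gaussian superposition coding, let $p_1,p_2$ be the private powers in [1, Corollary 1]. One of the constraints there is

$$R_1+R_2+R_3\le\tfrac12\log N+\tfrac12\log\frac{1+p_1+p_2}{1+ap_1+bp_2}\le\tfrac12\log\frac{N}{\min\{1,a,b\}}. \tag{15}$$

By concavity, the last bound remains valid under time sharing with power control.

The table gives one channel from each regime, with all quantities evaluated at $\mathbf v^*$ and rounded. In each row (7) holds strictly, so (12) is the sum capacity for all $P_3\ge\Pi(\mathbf v^*)$. The last column is the excess of $C_\Sigma$ over the right side of (15).

| Regime | $a$ | $b$ | $P_1=P_2$ | $\lambda$ | $\xi$ | $v_1^2v_2^2$ | $\Pi(\mathbf v^*)$ | Excess (bits) |
|---|---|---|---|---|---|---|---|---|
| Strong | 4 | 9 | 10 | 1.836 | 0.909 | 0.207 | 11.96 | 0.44 |
| Mixed | 0.81 | 1.21 | 100 | 3.692 | 3.656 | 0.232 | 3.52 | 0.79 |
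| Weak | 0.64 | 0.81 | 200 | 3.340 | 3.963 | 0.240 | 2.14 | 0.55 |

## VI. Conclusion

We have found the exact sum capacity of the Gaussian MAZIC on an open set where Gaussian superposition coding is suboptimal. We have also characterized the Gaussian strong-interference channels for which joint decoding achieves the capacity region, and corrected the discrete theorem to a sharp approximation.

The capacity problem is not solved in full. The sum capacity remains open in general when $\mathbf v^*$ is not admissible. Between the two thresholds on $P_3$ it is known only to within $C(\eta)$. Where joint decoding fails, we have determined only part of the boundary of $\mathcal C$.

## Appendix

### A. Proof of Theorem 1

For a lattice $\Lambda\subset\mathbb R^n$, let $[x]$ be the class of $x$ in $\mathbb R^n/\Lambda$. Let $Z_s\sim\mathcal N(0,sI_n)$, with density $\phi_s$. The following lemma is a standard averaging argument; compare [16].

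**Lemma 3.** Fix $\nu>0$ and finitely many values $s>0$. For each $n\ge2$ there is a lattice of covolume $V=(2\pi e\nu)^{n/2}$ such that, for each of these $s$,

$$H(Z_s\mid[Z_s])\le\tfrac n2\log^+\frac s\nu+O(\sqrt n), \tag{16}$$

$$\log V-h([Z_s])\le\tfrac n2\log^+\frac\nu s+O(\sqrt n). \tag{17}$$

*Proof.* We have

$$H(Z_s\mid[Z_s])=h(Z_s)-h([Z_s])=E\log\frac{\sum_{x\in\Lambda}\phi_s(Z_s+x)}{\phi_s(Z_s)}.$$

Siegel's mean value theorem [17] provides a random lattice of covolume $V$ such that $E\sum_{x\in\Lambda\setminus\{0\}}\psi(x)=V^{-1}\int\psi$ for every measurable $\psi\ge0$. By Jensen's inequality, the average of the displayed entropy over this lattice is at most

$$E\log\Big(1+\frac1{V\phi_s(Z_s)}\Big)\le\log2+\tfrac n2\log^+\frac s\nu+\sqrt{n/2}.$$

Here we used that $-\log\phi_s(Z_s)$ has mean $\frac n2\log2\pi es$ and variance $n/2$.

The left sides of (16) and (17) are nonnegative and differ by $\frac n2\log(s/\nu)$. They therefore exceed their respective main terms by the same nonnegative amount, whose mean is $O(\sqrt n)$. Sum this amount over the values of $s$, and choose a lattice for which the sum is at most its mean. ∎

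**Inputs.** Fix a triple satisfying (3)–(6), and put

$$\nu=(1+\xi)e^{-2(R_1+R_2)}.$$

By (3) and (4),

$$\frac{1+\xi}{1+P_1+P_2}\le\nu\le\frac{v_1^2v_2^2}{1+\xi}<1. \tag{18}$$

Let $G_1,G_2,G_3$ be independent standard Gaussian vectors in $\mathbb R^n$, and let $X_i=\sqrt{P_i}\,G_i$. Define

$$U_1=v_2G_1,\qquad U_2=-v_1G_2,\qquad W=U_1+U_2,\qquad T=v_1G_1+v_2G_2 .$$

Then $W$ and $T$ are independent standard Gaussian vectors, and $U_1=v_2^2W+v_1v_2T$.

Take $\Lambda$ from Lemma 3, for the finitely many variances that appear below, and set

$$Q=([U_1],[U_2]).$$

The inputs are conditionally independent given $Q$, so Lemma 1 applies. Given $Q$, each interferer is a discrete Gaussian on a scaled lattice coset, as in the dithered shaping of [18].

**Information carried by $Q$.** All relevant conditional laws are white Gaussian. Their variances per coordinate are

$$\operatorname{Var}(W|Y_1)=\frac{1+\xi}{1+P_1+P_2},\qquad \operatorname{Var}(U_1|W,Y_1)=\frac{v_1^2v_2^2}{1+\xi},$$

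$$\operatorname{Var}(W|Y_2)=\frac{1+P_3+\eta}{N},\qquad \operatorname{Var}(U_1|W,Y_2)=\frac{v_1^2v_2^2}{1+\eta/(1+P_3)}.$$

By (18) and $\eta\le\xi$, both conditional variances of $U_1$ are at least $\nu$. The map $Q\mapsto([W],[U_1])$ is a volume-preserving bijection, and $h(Q)\le2\log V$. The chain rule and (17) therefore give, for $j=1,2$,

$$\begin{aligned}
I(Q;Y_j)&\le2\log V-h([W]\mid Y_j)-h([U_1]\mid W,Y_j)\\
&\le\tfrac n2\log^+\frac{\nu}{\operatorname{Var}(W|Y_j)}+O(\sqrt n).
\end{aligned} \tag{19}$$

**Receiver 1.** Since $Q$ is a function of $(X_1,X_2)$, (18) and (19) give

$$I(X_1X_2;Y_1|Q)=nC(P_1+P_2)-I(Q;Y_1)\ge\tfrac n2\log\frac{1+\xi}\nu-O(\sqrt n).$$

The main term equals $n(R_1+R_2)$. Next,

$$\operatorname{Var}(U_1|X_1+Z_1)=\frac{v_2^2}{1+P_1}=\operatorname{Var}(W|Y_1,X_2)\le\operatorname{Var}(W|Y_1)\le\nu .$$

Hence, by (17),

$$I(X_1;Y_1|X_2Q)=nC(P_1)-I([U_1];X_1+Z_1)\ge\tfrac n2\log\frac{v_2^2}\nu-O(\sqrt n).$$

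By (3) with $i=2$, the main term is at least $nR_1$. The bound for $R_2$ is symmetric.

**Receiver 2.** Let $S=Y_2-X_3$. Given $Q$, the vector $W$ lies in a known coset of $\Lambda$. By (16) and $\nu<1$,

$$h(S|Q)\le H(W\mid[W])+h(S|W)\le\tfrac n2\log\frac{2\pi e(1+\eta)}{\nu}+O(\sqrt n).$$

Also $h(Y_2|Q)=\frac n2\log2\pi eN-I(Q;Y_2)$. Subtracting and using (19), we obtain

$$\tfrac1nI(X_3;Y_2|Q)\ge\min\Big\{\tfrac12\log\frac{N\nu}{1+\eta},\ C\Big(\frac{P_3}{1+\eta}\Big)\Big\}-O(n^{-1/2}).$$

The minimum is at least $R_3$, by (5), (6) and the definition of $\nu$. Lemma 1 and the closedness of $\mathcal C$ complete the proof. ∎

### B. Proof of Theorem 4

If (14) holds, the inner and outer bounds coincide. If $a=b\ge1$, data processing gives $h(Y_1)\le h(S)$, with $S$ as in Lemma 2. The Fano bound in that lemma then gives (1).

Now let $a\ne b$, and suppose that some point of $\mathcal R_{\rm o}$ violates (1). Scaling it down gives a triple $(r_1,r_2,r_3)$ with sum $\frac12\log N$ that satisfies every inequality in (13) strictly.

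Put $m=\max\{a,b\}$. Then $m<N$. Indeed, $b\ge N$ would give $(1+P_2)(1+aP_1+P_3)\le N$, making (1) redundant, and the case $a\ge N$ is symmetric. For every small $p>0$ we can therefore choose $r$ with

$$\tfrac14\log\frac N{N-2p}<r<\frac{p}{2m(1+2p)}. \tag{20}$$

**Inputs.** Let $M=\lceil e^{nr}\rceil$, and let $Q=(c_1,\dots,c_M)$ consist of independent $\mathcal N(0,pI_n)$ vectors. Let $J,K$ be independent and uniform on $\{1,\dots,M\}$. Put

$$V_1=c_J/\sqrt a,\qquad V_2=c_K/\sqrt b,\qquad X_i=U_i+V_i\quad(i=1,2).$$

Here $U_1,U_2,X_3$ are white Gaussian with variances $P_1-p/a$, $P_2-p/b$ and $P_3$. They are independent of each other and of $(Q,J,K)$.

Receiver 2 sees $c_J+c_K$, which does not depend on the order of $J$ and $K$. This symmetry is familiar from random access with a common codebook [19]. We claim that, as $n\to\infty$,

$$I(V_1V_2;V_1+V_2+Z_1|Q)=2\log M-o(1), \tag{21}$$

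$$I(U_1U_2X_3;Y_2|Q)\ge\tfrac n2\log N-2\log M+\log2-o(1). \tag{22}$$

**Proof of (21).** The event $J=K$ has probability $1/M$. On its complement, put $Y=V_1+V_2+Z_1$. The quantities $\langle c_J,Y\rangle/n$, $\langle c_K,Y\rangle/n$ and $\|Y\|^2/n$ concentrate exponentially at $p/\sqrt a$, $p/\sqrt b$ and $1+p/a+p/b\le1+2p$, respectively.

For any other index $l$, given $Y$, the correlation $\langle c_l,Y\rangle/n$ is Gaussian with mean zero and variance $p\|Y\|^2/n^2$. By the upper bound in (20) and a union bound, for a small $\epsilon>0$ all of these correlations are below $p/\sqrt m-\epsilon$, except with exponentially small probability.

The two largest correlations thus identify $\{J,K\}$. Since $a\ne b$, they also identify the order. The error probability is exponentially small and $\log M=O(n)$, so Fano's inequality gives (21).

**Proof of (22).** The unordered pair $\{J,K\}$ has entropy $2\log M-(1-1/M)\log2$. Hence

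$$h(Y_2|U_1U_2X_3Q)\le\tfrac n2\log2\pi e+2\log M-\log2+o(1).$$

It remains to show that $h(Y_2|Q)\ge\frac n2\log2\pi eN-o(1)$. We use a resolvability estimate in the manner of [20].

Conditioning on whether $J=K$ can only reduce entropy, and the event $J=K$ contributes $O(n/M)$. Given $J\ne K$, the vector $Y_2$ has density $\phi_N$. Given $Q$ as well, it has density

$$q(y)=\frac1{M(M-1)}\sum_{j\ne k}\phi_{N-2p}(y-c_j-c_k).$$

So it suffices to show that $E\log[q(Y_2)/\phi_N(Y_2)]=o(1)$, with the expectation taken given $J\ne K$. This expectation is nonnegative. Averaging over the unused codewords by Jensen's inequality bounds it by

$$E\log\Big(1+\frac2Me^{\imath_J}+\frac2Me^{\imath_K}+\frac{2}{M(M-1)}e^{\imath_{JK}}\Big),$$

where

$$\imath_l=\log\frac{\phi_{N-p}(Y_2-c_l)}{\phi_N(Y_2)}\quad(l=J,K),\qquad \imath_{JK}=\log\frac{\phi_{N-2p}(Y_2-c_J-c_K)}{\phi_N(Y_2)}.$$

Each of these is a sum of $n$ i.i.d. terms whose moment generating function is finite near zero. By (20), the means per term satisfy

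$$\tfrac12\log\frac N{N-p}<r,\qquad \tfrac12\log\frac N{N-2p}<2r.$$

Apply $\log(1+\sum_ix_i)\le s^{-1}\sum_ix_i^s$, valid for $0<s\le1$. For small $s$, each resulting expectation decays exponentially. This proves (22).

**Coding.** Code over blocks of length $n$, with $Q$ as the time-sharing variable. The layers $U_1,U_2,X_3$ carry rates $\theta(r_1,r_2,r_3)$, where

$$\theta\,\tfrac n2\log N=\tfrac n2\log N-2\log M+\tfrac12\log2 .$$

For small $p$ and large $n$, we have $0<\theta<1$. Receiver 1 decodes $(U_1,U_2)$ and receiver 2 decodes $(U_1,U_2,X_3)$, both treating $V_1,V_2$ as noise.

The three-user constraint at receiver 2 holds by (22). In every other multiple access constraint, the signal is white Gaussian and the noise has power at most $1+4p$. By the worst-case-noise bound, the mutual information is at least the corresponding Gaussian value. These constraints are strict at $p=0$, by the choice of $(r_1,r_2,r_3)$ and because $a,b\ge1$. They therefore hold once $p$ is small enough.

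Receiver 1 then removes $U_1+U_2$ and decodes the layers $V_1,V_2$ at the sum rate in (21). The total rate per block is

$$\tfrac n2\log N+\tfrac12\log2-o(1).$$

Fixing a sufficiently large $n$ gives $C_\Sigma>\frac12\log N$. ∎

## References

[1] F. Zhu, X. Shang, B. Chen and H. V. Poor, "On the capacity of multiple-access-Z-interference channels," arXiv:1011.1225.

[2] A. Chaaban and A. Sezgin, "On the capacity of the 2-user Gaussian MAC interfering with a P2P link," arXiv:1010.6255.

[3] R. K. Farsani, "The K-user interference channel: Strong interference regime," arXiv:1207.3045. See also arXiv:1207.3035.

[4] J. Bühler and G. Wunder, "The deterministic sum capacity of a multiple access channel interfering with a point to point link," arXiv:1105.2283.

[5] S. Gherekhloo, C. Di, A. Chaaban and A. Sezgin, "(Sub-)optimality of treating interference as noise in the cellular uplink with weak interference," arXiv:1401.8265.

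[6] R. Fritschek and G. Wunder, "On multiuser gain and the constant-gap sum capacity of the Gaussian interfering multiple access channel," arXiv:1705.04514.

[7] Y. Pang and M. K. Varanasi, "A unified theory of multiple-access and interference channels via approximate capacity regions for the MAC-IC-MAC," arXiv:1604.02234.

[8] A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.

[9] G. Bresler, A. Parekh and D. Tse, "The approximate capacity of the many-to-one and one-to-many Gaussian interference channels," arXiv:0809.3554.

[10] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[11] O. Ordentlich, U. Erez and B. Nazer, "The approximate sum capacity of the symmetric Gaussian K-user interference channel," arXiv:1206.0197.

[12] J. Zhu and M. Gastpar, "Gaussian multiple access via compute-and-forward," *IEEE Trans. Inf. Theory*, vol. 63, pp. 2678–2695, 2017.

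[13] A. Padakandla, A. G. Sahebi and S. S. Pradhan, "An achievable rate region for the three-user interference channel based on coset codes," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[14] A. Khisti and G. W. Wornell, "Secure transmission with multiple antennas I: The MISOME wiretap channel," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[15] S. Sridharan, A. Jafarian, S. Vishwanath and S. A. Jafar, "Capacity of symmetric K-user Gaussian very strong interference channels," *Proc. IEEE GLOBECOM*, 2008.

[16] H.-A. Loeliger, "Averaging bounds for lattices and linear codes," *IEEE Trans. Inf. Theory*, vol. 43, 1997.

[17] C. L. Siegel, "A mean value theorem in geometry of numbers," *Ann. of Math.*, vol. 46, 1945.

[18] A. Campello, D. Dadush and C. Ling, "AWGN-goodness is enough: Capacity-achieving lattice codes based on dithered probabilistic shaping," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

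[19] Y. Polyanskiy, "A perspective on massive random-access," *Proc. IEEE ISIT*, 2017.

[20] M. Hayashi, "General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel," *IEEE Trans. Inf. Theory*, vol. 52, 2006.
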